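\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{examplebox}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Wl}{\underline W}
\newcommand{\Wu}{\overline W}

\begin{document}
\title{\textbf{Common Cutoffs without Equilibrium\\ or Common Knowledge}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
\citet{caosun} show that when two opposed advocates know each other's
evidence and a receiver averages what they disclose, all Nash equilibria
share one action and one cutoff. We show that iterated strict dominance
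already yields this conclusion, with any number of advocates. The
common-cutoff characterization holds for every division of the evidence if
and only if the receiver's rule satisfies betweenness. Dominance also
selects a single action under every within-camp rule for allocating
exposure. We then drop common knowledge of the evidence. With two advocates
and $n$ sampled observations, under regularity conditions, every
rationalizable action is within order $1/n$ of the complete-information
action, uniformly over information structures and without linear payoffs.
An explicit limit law shows that this rate is exact. Finally, we
characterize the exposure schedules that implement the mean of every common
evidence law. Some of them reallocate a large part of unused exposure.
Reallocating a fixed fraction $\tau$ has minimax bias exactly $\tau/(1+\tau)$.
\end{abstract}

\section{Introduction}

A panel that hears evidence from interested parties can evaluate its
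procedures only if it can predict what the parties will release.
\citet[Theorem~1]{caosun} give such a prediction. In their model two
advocates with opposite interests select from separate pools of verifiable
observations, and a receiver takes a weighted average of the selected items
and a benchmark. Every Nash equilibrium produces the same action. One
advocate releases its items above that action, and the other releases its
items below it.

The prediction rests on strong premises. There are two advocates, each
anticipates the other's strategy correctly, both pools are common knowledge,
and the receiver uses one particular formula. We ask which premises are
needed. A small case suggests that correct anticipation is not among them.

\begin{examplebox}
The benchmark is $5$, and it has the same weight as each observation. The
upward advocate holds $9$ and $4$; the downward advocate holds $6$ and $1$.
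The $9$ raises every possible average and the $1$ lowers every possible
average, so both are released. With these two items in the record, the
average lies strictly between $4$ and $6$ whatever else is shown. The $6$
then hurts its owner, as does the $4$, and both are withheld. The action is
$5$. Each step used only strict dominance.
\end{examplebox}

Our first theorem identifies exactly when this reasoning gives a common
cutoff. Say that the receiver satisfies \emph{betweenness} if an added
observation moves the action part of the way toward that observation. Under
betweenness, iterated strict dominance leaves precisely the common-cutoff
records, for any number of advocates with monotone preferences. Conversely,
betweenness is necessary for the common-cutoff characterization of pure
equilibria to hold for every division of the evidence between two advocates.
Rules that reallocate the weight of withheld items can violate betweenness.
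A second argument shows that dominance nevertheless selects one action under
every such within-camp rule.

We next remove common knowledge of the pools. For two advocates, we bound
the distance between any rationalizable action and the complete-information
action in terms of the advocates' errors in forecasting the latter. The
bound holds for every finite pool and every information structure with a
common prior in which each advocate sees its own evidence. With $n$ sampled
observations, forecast errors have order $n^{-1/2}$, but their effect on the
action has order $1/n$. We derive the limit distribution of this effect when
each advocate sees only its own sample and the state is known. It is
nondegenerate. Thus the exact conclusion fails under private evidence, and
$1/n$ is the best possible rate.

Our last theorem concerns design. Let a camp's exposure be any continuous
function of the fraction of its pool that it releases. We find all pairs of
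such functions that implement the mean of every common evidence law in large
pools. Letting unused exposure expire is one solution among infinitely many.
Another restores all unused exposure to a camp that releases at least half
of its pool.

Sections~\ref{sec:model}--\ref{sec:design} present these results in order.
Corollaries are proved where they appear, and all other proofs are in the
Appendix.

\subsection{Related literature}

\citet{caosun} is the closest work. The model, the balance function and the
comparison of centered numerators are theirs. Their Theorem~1 and
Proposition~8 cover Nash equilibria of the two-sender averaging game with
monotone preferences. Their Lemma~2 gives a unique Nash action under
proportional reallocation and linear payoffs. Theorems~\ref{thm:between}
and~\ref{thm:exposure} below contain these conclusions. Their
Propositions~16 and~17 show that Bayesian equilibria with private samples
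converge to the baseline. Those results use linear payoffs, exclude
reallocation and give no rate. Their Proposition~4 treats small
reallocation and leaves global comparisons open.

Opposed parties facing an unsophisticated decision maker appear in
\citet{milgromroberts} and \citet{froeb}. Settling extreme items first
recalls the unraveling of \citet{grossman} and \citet{milgrom}, although our
receiver draws no inference from silence. An in-betweenness property of the
receiver's optimal action is central to the evidence games of \citet{hart}.

\citet{shapley} showed that a matrix has a saddle point if all its
$2\times2$ submatrices do, and \citet{boros} showed that such a matrix is
dominance solvable. For two senders and no payoff ties,
Theorem~\ref{thm:exposure} can also be deduced from their result and the
saddle-point argument of Cao and Sun. Our proof allows ties and any number
of senders. The counting step in Theorem~\ref{thm:between} resembles the
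bijection between vertices and outmaps of unique sink orientations
\citep{szabo}.

\citet{kajii} prove that a unique correlated equilibrium of a fixed finite
game is robust to rare payoff perturbations. Here the game grows with $n$,
and the advocates may never know its payoffs. Our argument instead uses a
contraction of best responses, a device that \citet{weinstein} use to limit
the influence of higher-order beliefs.

\section{Model}
\label{sec:model}

\subsection{Players, evidence, and receiver rules}

Observations $X_i\in[0,1]$ are indexed by $I=\{1,\dots,n\}$. There are
finitely many senders. Sender $k$ owns the items in $I_k$, and these sets,
some possibly empty, partition $I$. The senders simultaneously submit
$S_k\subseteq I_k$. We identify a profile with its record $S=\bigcup_kS_k$.
The receiver takes an action $a(S)\in[0,1]$. In this section the realized
observations are commonly known among the senders.

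\paragraph{Preferences.}
Sender $k$ has a direction $b_k\in\{-1,1\}$ and a utility $u_k(a)$ such that
$b_ku_k$ is strictly increasing. A \emph{two-camp game} has two senders, with
$b_1=1$ and $b_2=-1$.

\paragraph{Receiver rules.}
The \emph{baseline} rule of \citet{caosun} is
\begin{equation}
 a(S)=\frac{\eta a_0+\sum_{i\in S}v_iX_i}{\eta+\sum_{i\in S}v_i},
 \qquad \eta>0,\quad v_i>0,\quad a_0\in(0,1).
 \label{eq:baseline}
\end{equation}
We study two larger classes. A rule satisfies \emph{betweenness} at the
realized pool if, whenever $i\notin S$, either $a(S)=a(S\cup\{i\})=X_i$ or
$a(S\cup\{i\})$ lies strictly between $a(S)$ and $X_i$. For example, $a(S)$
may minimize $\ell_0+\sum_{i\in S}\ell_i$, where the losses are
differentiable and strictly convex, $\ell_0$ is minimized at $a_0$, and
$\ell_i$ at $X_i$. Quadratic losses give~\eqref{eq:baseline}.

An \emph{exposure rule} gives sender $k$ a nonempty family of admissible
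submissions, each with a weight $W_k(S_k)\ge0$ and a value
$m_k(S_k)\in[0,1]$. These may depend in any way on the sender's own pool and
submission, but not on those of other senders. The action is
\begin{equation}
 a(S)=\frac{\eta a_0+\sum_kW_k(S_k)m_k(S_k)}{W(S)},
 \qquad W(S)=\eta+\sum_kW_k(S_k).
 \label{eq:exposure}
\end{equation}
This class includes limits on the number of exhibits and neutral filling of
empty slots. It also includes the \emph{proportional reallocation} of Cao
and Sun. There the camps have shares $r_1=r$ and $r_2=1-r$, and a camp that
releases a fraction $p$ of its item weight receives
\[
 W_k=r_kw_\tau(p),\qquad w_\tau(p)=\tau+(1-\tau)p,\qquad \tau\in[0,1].
\]
Its value $m_k$ is the weighted mean of the released items, or $a_0$ if there
are none. The baseline is $\tau=0$.

\subsection{Disclosure by iterated dominance}

A strategy \emph{survives} if it remains after iterated deletion of pure
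strategies that are strictly dominated by pure strategies. We use three
standard facts about finite games. The surviving set does not depend on the
order of deletion. It contains the support of every Nash or correlated
equilibrium. A pure equilibrium of the reduced game is an equilibrium of the
original game.

Let $\beta_i$ be the direction of the owner of item $i$. The records with
common cutoff $c$ are
\[
 \T_\beta(c)=\bigl\{S:\{i:\beta_i(X_i-c)>0\}\subseteq S
 \subseteq\{i:\beta_i(X_i-c)\ge0\}\bigr\}.
\]

\begin{theorem}[Betweenness characterizes the common cutoff]
\label{thm:between}
Fix the observations and any rule $a:2^I\to[0,1]$. The following are
equivalent.

\smallskip\noindent\textbf{(i)} The rule satisfies betweenness.

\smallskip\noindent\textbf{(ii)} For every division of $I$ into two camps,
there is a number $c$ such that the set of pure Nash equilibria is
$\T_\beta(c)$ and $a=c$ on this set.

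\smallskip\noindent\textbf{(iii)} For any number of senders, any ownership
and any strictly monotone preferences, there is a number $c$, depending only
on $\beta$, such that the set of surviving profiles is $\T_\beta(c)$ and
$a=c$ on this set.
\end{theorem}

The elimination takes at most $n$ steps, each of which settles one item.
Because $c$ depends only on $\beta$, splitting a camp into independent
advocates has no effect on the outcome.

For an exposure rule and a real number $y$, define
\begin{gather*}
 g_k(S_k,y)=W_k(S_k)[m_k(S_k)-y],\qquad
 \Phi_k(y)=\max_{S_k}b_kg_k(S_k,y),\\
 \delta_k(S_k,y)=\Phi_k(y)-b_kg_k(S_k,y)\ge0,\qquad
 H(y)=\eta(a_0-y)+\sum_kb_k\Phi_k(y).
\end{gather*}
Thus $\Phi_k(y)$ is the strongest pull that sender $k$ can exert at $y$, and
the \emph{deficit} $\delta_k$ is the pull that a submission gives up. Each
$b_k\Phi_k$ is continuous and nonincreasing, and $H(0)>0>H(1)$. Hence $H$ has
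a unique zero $c\in(0,1)$. By~\eqref{eq:exposure},
\begin{equation}
 W(S)\,[a(S)-c]=-\sum_kb_k\delta_k(S_k,c).
 \label{eq:identity}
\end{equation}

\begin{theorem}[Dominance under every exposure rule]
\label{thm:exposure}
For every exposure rule, any number of senders and any strictly monotone
preferences, a submission $S_k$ survives if and only if
$\delta_k(S_k,c)=0$. Every surviving profile induces $c$.
\end{theorem}

\begin{corollary}[Nash and correlated equilibria]
Under betweenness or any exposure rule, the correlated equilibria are exactly
the distributions on surviving profiles. The mixed Nash equilibria are
exactly the product distributions among them. All induce $c$ with probability
one.
\end{corollary}

\begin{proof}
Equilibria use only surviving strategies. Payoffs are constant in the reduced
game, so every surviving profile is a pure equilibrium. Any distribution on
pure equilibria is a correlated equilibrium, and it is a Nash equilibrium if
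it is a product.
\end{proof}

\section{How Private Evidence Changes Disclosure}
\label{sec:private}

Consider a two-camp game with an exposure rule and a random pool. An
\emph{information structure} is a standard Borel probability space carrying
the pool and signals $s_1,s_2$, where $s_k$ determines sender $k$'s own
observations. Signals are otherwise unrestricted. The complete-information
action $c$ of Theorem~\ref{thm:exposure} is now a random variable. All
primitives are measurable.

A \emph{rationalizable family} is a pair of measurable, nonempty sets of
submissions $\A_k(s_k)$ with the following property. For almost every $s_k$,
each member of $\A_k(s_k)$ is a best reply to some conjecture that agrees with
the posterior given $s_k$ and has the opponent choosing from
$\A_{-k}(s_{-k})$. This is the best-reply form of interim correlated
rationalizability \citep{dekel}. The supports of any Bayesian equilibrium form
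such a family. Since signals may include recommendations, Bayes correlated
equilibria \citep{bergemann} are covered as well. We bound
\[
 e=\max\{|a(S)-c|:S_1\in\A_1(s_1),\ S_2\in\A_2(s_2)\}.
\]

\begin{assumption}[Bounded slopes]
\label{ass:slopes}
There is $\Lambda\ge1$ such that
$y-x\le b_k[u_k(y)-u_k(x)]\le\Lambda(y-x)$ for $0\le x<y\le1$ and $k=1,2$.
\end{assumption}

After rescaling, this admits every continuously differentiable utility whose
derivative does not vanish. The game need not be zero-sum.

\subsection{A bound for every information structure}

Suppose that $W(S)\le\Wu$ always. Fix $\Wl\in(0,\Wu]$, and put
$\rho=\Wl/\Wu$ and $\varepsilon=\rho/4$. Let $t_k=t_k(s_k)\in[0,1]$ be any
forecast of $c$. We measure its error by the second difference
\[
 R_k=\Phi_k(t_k+h_k)+\Phi_k(t_k-h_k)-2\Phi_k(t_k),
 \qquad h_k=|t_k-c|/\varepsilon.
\]
The function $\Phi_k$ is convex, with slopes in an interval of length $\Wu$.
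In the baseline it equals $\sum_{i\in I_k}v_i[b_k(X_i-y)]^+$. Therefore
\begin{equation}
 0\le R_k\le\Wu h_k,\qquad\text{and in the baseline}\quad
 R_k=\sum_{i\in I_k}v_i\bigl(h_k-|X_i-t_k|\bigr)^+.
 \label{eq:R}
\end{equation}
For a rationalizable family, let
\[
 \bar d_k=\max_{S_k\in\A_k}\delta_k(S_k,t_k),\qquad
 Z_k=\min_{S_k\in\A_k}W_k(S_k),\qquad
 E=\{\eta+\min(Z_1,Z_2)<\Wl\}.
\]
Write $\|\cdot\|_q$ for the $L^q$ norm under the prior.

\begin{theorem}[Stability without common knowledge]
\label{thm:stable}
Under Assumption~\ref{ass:slopes}, for every exposure rule, information
structure, rationalizable family, pair of forecasts and
$q\ge4\Lambda/\rho^2$,
\[
 \|e\|_q+\|\bar d_1\|_q+\|\bar d_2\|_q
 \le C\bigl(\|R_1\|_q+\|R_2\|_q+\Prob(E)^{1/q}\bigr),
\]
where $C$ depends only on $\Wl$ and $\Wu$.
\end{theorem}

Taking $\Wl=\eta$ makes $E$ empty. If each sender knows the number $c$, every
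rationalizable action then equals $c$, whatever else is unknown about the
other pool. More generally, the baseline error in~\eqref{eq:R} is at most a
distance times the weight of evidence within that distance. It is therefore
quadratic in the forecast error when evidence is diffuse.

\subsection{Large pools and the exact rate}

\begin{assumption}[Sampling]
\label{ass:sampling}
A state $\theta$ is drawn from a prior on a compact set $\Theta\subset(0,1)$.
Given $\theta$, observations are independent, and camp $k$ has $n_k$ draws
from $F_{k,\theta}$. This law has mean $\theta$ and a density that is
continuous and positive on $(0,1)$, and $F_{k,\theta}(x)$ is jointly
continuous in $(\theta,x)$. Item weights in camp $k$ are $r_k/n_k$, with
$r\in(0,1)$ fixed. Also $n_k/n\to\alpha_k\in(0,1)$ and $0<\eta_n\le1$.
\end{assumption}

The anchor $\eta_n$ may vanish at any rate. Write $c_n$ and $e_n$ for $c$ and
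$e$. The information structure and the rationalizable family may vary
arbitrarily with $n$. At a fixed state, let $Y_k$ have law $F_k=F_{k,\theta}$
and density $f_k$. Let $c^*$ solve $r\E(Y_1-c^*)^+=(1-r)\E(c^*-Y_2)^+$, and set
\[
 D=r[1-F_1(c^*)]+(1-r)F_2(c^*),\qquad
 \sigma_k^2=\frac{r_k^2\operatorname{Var}\bigl([b_k(Y_k-c^*)]^+\bigr)}
                 {\alpha_kD^2}.
\]

\begin{theorem}[Private evidence matters at order $1/n$]
\label{thm:rate}
Maintain Assumptions~\ref{ass:slopes} and~\ref{ass:sampling}.

\smallskip\noindent\textbf{(i) Convergence.}
Under proportional reallocation with any $\tau\in[0,1]$, $\|e_n\|_q\to0$ for
every finite $q$.

\smallskip\noindent\textbf{(ii) Rate.}
Let $\tau=0$. Suppose that, for some $M$, all densities are bounded by $M$ and
$|F_{k,\theta}(x)-F_{k,\theta'}(x)|\le M|\theta-\theta'|$. Then
$\|e_n\|_q\le C_q/n$ for every finite $q$, where $C_q$ does not depend on the
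information structure, the family or $\eta_n$.

\smallskip\noindent\textbf{(iii) Sharpness.}
In the setting of (ii), suppose that $\Theta$ is a singleton, each sender
observes only its own pool, utilities are continuously differentiable and
$\eta_n=O(1/n)$. Along every sequence of Bayesian equilibria, the action $a_n$
satisfies
\[
 n(a_n-c_n)\ \Rightarrow\
 \frac{(1-r)f_2(c^*)\sigma_1^2N_1^2-rf_1(c^*)\sigma_2^2N_2^2}{2D},
\]
where $N_1,N_2$ are independent standard normal variables.
\end{theorem}

The equilibria in (iii) exist because types are independent and action sets
are finite \citep{milgromweber}. Each sender forfeits an amount proportional
to the square of the sampling error in the pool it cannot see. The limit does
not depend on risk attitudes. For uniform evidence and $r=\alpha_1=1/2$, it is
$\frac5{192}(N_1^2-N_2^2)$.

By (ii), $\sqrt n(a_n-c_n)\to0$ in mean square. The first-order sampling
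theory that Cao and Sun develop for commonly known pools, including the
precision cost of selection, therefore also applies under private evidence.

\section{Implementing the Mean with Reallocated Exposure}
\label{sec:design}

Theorem~\ref{thm:exposure} assigns an outcome to every exposure rule, so rules
can be compared globally. Return to commonly known pools, drawn independently
from one law $F$ with mean $\theta(F)$. Let $\mathcal F$ be the set of laws on
$[0,1]$ with a continuous positive density on $(0,1)$. A \emph{schedule} is a
continuous function $w_k$ on $[0,1]$ that is positive on $(0,1]$. A camp that
releases a fraction $p$ of its items receives weight $w_k(p)$ on their simple
mean, or on $a_0$ if $p=0$. Camp shares are included in the schedules.

For any law whose support contains $0$ and $1$, let $m_+(p)$ and $m_-(p)$ be
the means of its top and bottom tails of mass $p$, with $m_+(0)=1$ and
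$m_-(0)=0$. Define
\[
 \Phi_1^F(y)=\max_{0\le p\le1}w_1(p)[m_+(p)-y],\qquad
 \Phi_2^F(y)=\max_{0\le p\le1}w_2(p)[y-m_-(p)].
\]
Lemma~\ref{lem:limit} shows that these functions cross at one point $c(F)$,
which is the large-pool action with a vanishing anchor. A pair of schedules
\emph{implements the mean} if $c(F)=\theta(F)$ for all $F\in\mathcal F$.

A sender can avoid a poorly rewarded fraction by releasing fewer items or by
padding its submission. The relevant object is thus the \emph{effective
schedule}
\[
 \bar w_k(z)=\sup_{0<p<1}w_k(p)\min\Bigl\{1,\frac{z(1-p)}{p(1-z)}\Bigr\},
 \qquad0<z<1.
\]
Always $\bar w_k\ge w_k$. The two coincide if $w_k(p)$ is nondecreasing and
$(1-p)w_k(p)/p$ is nonincreasing.

\begin{theorem}[All implementing schedules]
\label{thm:design}
\mbox{}

\smallskip\noindent\textbf{(i) Characterization.}
A pair of schedules implements the mean if and only if
\begin{equation}
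 \frac{\bar w_1(z)}{z}=\frac{\bar w_2(1-z)}{1-z}
 \qquad\text{for every }z\in(0,1).
 \label{eq:mirror}
\end{equation}

\smallskip\noindent\textbf{(ii) Maximal reallocation.}
Among implementing pairs with $w_1,w_2\le1/2$, the pointwise largest is
$w_1(p)=w_2(p)=p/(2\max\{p,1-p\})$.

\smallskip\noindent\textbf{(iii) Proportional reallocation.}
For the schedules $rw_\tau$ and $(1-r)w_\tau$, and every $\tau\in[0,1]$,
\[
 \min_{r\in(0,1)}\ \sup_{F\in\mathcal F}|c(F)-\theta(F)|=\frac{\tau}{1+\tau},
\]
and $r=1/2$ attains the minimum.
\end{theorem}

Condition~\eqref{eq:mirror} requires equal weight per item when the camps
release complementary fractions. The schedule in (ii) exceeds the baseline
$p/2$ at every interior $p$, and it restores the camp's entire share when
$p\ge1/2$. The limiting bias that Cao and Sun find is thus a consequence of
the proportional form of reallocation.

Part (iii) ranks all proportional rules by worst-case bias. No such ranking
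holds for every prior.

\begin{corollary}[Expected loss need not increase with reallocation]
Suppose that two states $\theta_H>\theta_L$ have positive prior probability
and laws in $\mathcal F$ with $C^2$ densities. Let
$p_\theta=1-F_\theta(\theta)$, and suppose $p_{\theta_H}<p_{\theta_L}$. Then
the limiting expected squared error, minimized over $r\in(0,1)$, is positive
for all small $\tau>0$ and zero at some $\tau\in(0,1)$.
\end{corollary}

\begin{proof}
Compute $\Phi_1^{F_\theta}$ and $\Phi_2^{F_\theta}$ with the schedule $w_\tau$
for both camps. The limiting action is continuous and strictly increasing in
$r$. It equals $\theta$ at
$r_\tau(\theta)=\Phi_2^{F_\theta}(\theta)/
[\Phi_1^{F_\theta}(\theta)+\Phi_2^{F_\theta}(\theta)]$.
So the minimal loss is zero exactly when the two states require the same
share. This share is continuous in $\tau$ and equals $\theta$ at $\tau=1$. By
\citet[Proposition~4]{caosun},
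\[
 r_\tau(\theta)=\frac12+\tau\frac{2p_\theta-1}{4p_\theta(1-p_\theta)}+O(\tau^2),
\]
and the coefficient of $\tau$ is strictly increasing in $p_\theta$. Hence
$r_\tau(\theta_H)-r_\tau(\theta_L)$ is negative for small $\tau>0$ and positive
at $\tau=1$.
\end{proof}

For an instance, let the high state's law be a smooth approximation of mass
$3/4$ at $1/2$ and mass $1/4$ at $1$, and let the low state's law be its mirror
image.

\section{Discussion and conclusion}

The common cutoff comes from betweenness, and it requires neither equilibrium
beliefs nor unified camps. Uniqueness of the action extends further, to all
within-camp exposure rules. Under the conditions of Theorem~\ref{thm:rate}(ii),
whether the advocates see each other's evidence matters only at order $1/n$.

\paragraph{Remaining limitations.}
The private-evidence results concern two senders with a common prior and
bounded utility slopes. They do not solve the finite Bayesian game in closed
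form. The rate $1/n$ is proved only for $\tau=0$, and
Assumption~\ref{ass:sampling} makes the camp sizes proportional, which the
linear-payoff convergence results of Cao and Sun do not require.
Theorem~\ref{thm:design} assumes a common evidence law. Throughout, the
receiver follows a fixed rule.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:between}}

\emph{(i) implies (iii).}
We keep the remaining profiles in the form
$\mathcal C=\{S:S^0\subseteq S\subseteq S^0\cup J\}$, where $J$ is the set of
unsettled items. Initially $S^0=\varnothing$ and $J=I$.

Suppose some item of $J$ exceeds $a(S^0)$, and let $i\in J$ have the largest
value. By betweenness, adding an item of value at most $X_i$ to a record whose
action is below $X_i$ leaves the action below $X_i$. Hence $a<X_i$ on all of
$\mathcal C$. Adding $i$ therefore strictly raises the action at every profile
of $\mathcal C$ that omits it. If $\beta_i=1$, each remaining submission of the
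owner that omits $i$ is strictly dominated by the same submission with $i$
added, and we move $i$ from $J$ to $S^0$. If $\beta_i=-1$, the dominance is
reversed, and we remove $i$ from $J$. If no item of $J$ exceeds $a(S^0)$ but
some item lies below it, treat the smallest item symmetrically.

After at most $n$ steps, every unsettled item equals $c:=a(S^0)$. Betweenness
gives $a=c$ on $\mathcal C$, so nothing more can be deleted. An item settled as
a largest item exceeded all actions then remaining, and hence exceeds $c$. An
item settled as a smallest item lies below $c$. Thus $\mathcal C=\T_\beta(c)$.
The procedure used ownership and preferences only through $\beta$.

\emph{(iii) implies (ii).}
Pure equilibria survive. Conversely, payoffs are constant in the reduced game,
so each surviving profile is an equilibrium.

\emph{(ii) implies (i).}
Identify a division into two camps with $\beta\in\{-1,1\}^I$. Call $(\beta,S)$
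\emph{compatible} if $S\in\T_\beta(a(S))$, and give this pair mass
$2^{-j(S)}$, where $j(S)=|\{i\in I:X_i=a(S)\}|$. Each $S$ is compatible with
exactly $2^{j(S)}$ divisions, so compatible pairs have total mass $2^n$. By
(ii), the equilibria of any one division are compatible with it and have total
mass one. There are $2^n$ divisions. Hence every compatible pair is an
equilibrium.

Fix $i\notin S$ and put $S'=S\cup\{i\}$. If $X_i$ equals the action at one of
these records, take a division compatible with that record. Both records lie
in its equilibrium set, so $a(S)=a(S')=X_i$.

Suppose instead that $X_i$ differs from both actions. In a division compatible
with $S$, the owner of $i$ has $\beta_i[X_i-a(S)]<0$ and does not gain by
adding $i$. In a division compatible with $S'$, the owner has
$\beta_i[X_i-a(S')]>0$ and does not gain by removing $i$. Therefore
\[
 [X_i-a(S)][a(S')-a(S)]\ge0,\qquad[X_i-a(S')][a(S')-a(S)]\ge0.
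\]
If $a(S')\ne a(S)$, these inequalities place $a(S')$ strictly between $a(S)$
and $X_i$.

It remains to exclude $a(S)=a(S')=c\ne X_i$. Take $\beta$ compatible with $S$,
and obtain $\beta'$ by giving $i$ to the other sender. Then $\beta'$ is
compatible with $S'$. Under $\beta$, the owner of $i$ is best responding at
$S'$, since it obtains the same action as at $S$ against the same opposing
submission. The other sender is best responding at $S'$ under $\beta'$, where
it has more deviations, and hence also under $\beta$. So $S'$ is an equilibrium
under $\beta$. But $S'\notin\T_\beta(c)$, contradicting (ii). \qed

\subsection{Proof of Theorem~\ref{thm:exposure}}

By~\eqref{eq:identity}, a profile with all deficits zero at $c$ induces $c$,
and no deviation moves the action in the deviator's direction. Such profiles
are equilibria and survive.

Let $S^+$ and $S^-$ be surviving profiles with the largest and smallest
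actions, $a^+$ and $a^-$. For each $k$, let $S_k^0$ be a surviving submission
of least weight. The functions
\[
 \psi_k^\pm(y)=g_k(S_k^\pm,y)-g_k(S_k^0,y)
\]
are nonincreasing. For any surviving $S_{-k}$, the number
$y=a(S_k^0,S_{-k})$ lies in $[a^-,a^+]$ and satisfies
\[
 W(S_k^\pm,S_{-k})\,[a(S_k^\pm,S_{-k})-y]=\psi_k^\pm(y).
\]
If $\psi_k^+(a^+)>0$, then $S_k^+$ gives a strictly higher action than $S_k^0$
against every surviving $S_{-k}$. One of the two then strictly dominates the
other, whatever the direction of sender $k$. This is impossible, so
$\psi_k^+(a^+)\le0$. In the same way, $\psi_k^-(a^-)\ge0$. Since
\[
 W(S^0)\,[a(S^0)-a^\pm]=-\sum_k\psi_k^\pm(a^\pm),
\]
we obtain $a^+\le a(S^0)\le a^-$. All surviving profiles thus induce one
action, which must be $c$. Finally, match any surviving $S_k$ with zero-deficit
submissions of the others. Equation~\eqref{eq:identity} gives
$\delta_k(S_k,c)=0$. \qed

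\subsection{Proof of Theorem~\ref{thm:stable}}

\paragraph{Step 1: forecast deficits approximate true deficits.}
Fix $S_k$, and write $\delta(y)=\delta_k(S_k,y)$ and $d=\delta(t_k)$. This
function is convex and nonnegative, and it differs from $\Phi_k$ by an affine
function. Hence $\delta(t_k+h_k)+\delta(t_k-h_k)=2d+R_k$, and each summand is
at most $2d+R_k$. Choose the sign so that $c=t_k\pm\varepsilon h_k$. Convexity
gives
\[
 \delta(c)\le(1-\varepsilon)d+\varepsilon\delta(t_k\pm h_k),\qquad
 (1+\varepsilon)d\le\delta(c)+\varepsilon\delta(t_k\mp h_k).
\]
Consequently
\begin{equation}
 (1-\varepsilon)d-\varepsilon R_k\le\delta_k(S_k,c)
 \le(1+\varepsilon)d+\varepsilon R_k.
 \label{eq:sandwich}
\end{equation}

\paragraph{Step 2: a deviation.}
Fix $s_1$. Let $S_1\in\A_1(s_1)$ attain $\bar d_1$, and let $\widehat S_1$ have
zero deficit at $t_1$. Both are determined by $s_1$. For $S_2\in\A_2(s_2)$, put
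$W=W(S_1,S_2)$ and $\widehat W=W(\widehat S_1,S_2)$. By~\eqref{eq:identity},
\[
 W[a(\widehat S_1,S_2)-a(S_1,S_2)]
 =\delta_1(S_1,c)-\Bigl(1-\frac W{\widehat W}\Bigr)\delta_2(S_2,c)
  -\frac W{\widehat W}\,\delta_1(\widehat S_1,c).
\]
Outside $E$, both $W$ and $\widehat W$ lie in $[\Wl,\Wu]$, so
$\rho\le W/\widehat W\le1/\rho$. Apply~\eqref{eq:sandwich} to the three
deficits, using $(1-\rho)(1+\varepsilon)\le1-3\varepsilon$ and
$\varepsilon(1+1/\rho)\le1$. Outside $E$, the right side is then at least
$A-B$, where
\[
 A=(1-\varepsilon)\bar d_1,\qquad
 B=(1-3\varepsilon)\bar d_2+R_1+R_2+2\Wu\,\mathbf 1_E.
\]
By Assumption~\ref{ass:slopes}, the utility gain $G$ from the deviation
satisfies
\begin{equation}
 \Wu G\ge(A-B)^+-\frac\Lambda\rho(B-A)^+.
 \label{eq:gain}
\end{equation}
This also holds on $E$, because $G\ge-\Lambda$, $B\ge2\Wu$ and
$A\le\Wu(1-t_1)+\Wu t_1=\Wu$. The right side of~\eqref{eq:gain} does not depend
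on $S_2$. Since $S_1$ is a best reply to a conjecture that agrees with the
posterior, that side has nonpositive expectation given $s_1$.

\paragraph{Step 3: contraction in $L^q$.}
For $x\ge0$ and $q\ge\Lambda/(\rho\varepsilon)=4\Lambda/\rho^2$,
\[
 (1-x)^+-\frac\Lambda\rho(x-1)^+
 \ge\varepsilon\Bigl[1-\Bigl(\frac x{1-\varepsilon}\Bigr)^q\Bigr].
\]
Indeed, the left side is at least $\varepsilon$ for $x\le1-\varepsilon$. For
$1-\varepsilon\le x\le1$ it is nonnegative and the right side is nonpositive.
For $x\ge1$ the right side is at most
$\varepsilon(1-x^q)\le-\varepsilon q(x-1)$.

The variable $A$ is determined by $s_1$. When $A>0$, take $x=B/A$ and use
Step~2 to get $[(1-\varepsilon)A]^q\le\E[B^q\mid s_1]$. This is trivial when
$A=0$. Taking expectations and using Minkowski's inequality,
\[
 (1-2\varepsilon)\|\bar d_1\|_q\le(1-3\varepsilon)\|\bar d_2\|_q+N,
 \qquad N=\|R_1\|_q+\|R_2\|_q+2\Wu\,\Prob(E)^{1/q}.
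\]
The same inequality holds with the senders exchanged. Adding the two gives
$\|\bar d_1\|_q+\|\bar d_2\|_q\le2N/\varepsilon$. Finally,
\eqref{eq:identity} and~\eqref{eq:sandwich} give
$e\le(2\bar d_1+2\bar d_2+R_1+R_2)/\Wl+\mathbf 1_E$. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}

Take $\Wu=2$. Write $V_n=O_*(x_n)$ if $\|V_n\|_q=O(x_n)$ for every finite $q$.
Let $\widehat F_k$ be camp $k$'s empirical distribution function, and put
$\Delta_n=\max_k\sup_x|\widehat F_k(x)-F_{k,\theta}(x)|$. The
Dvoretzky--Kiefer--Wolfowitz inequality \citep{massart} gives
\[
 \Prob(\Delta_n>x)\le2e^{-2n_1x^2}+2e^{-2n_2x^2},
\]
so $\Delta_n=O_*(n^{-1/2})$. Each sample mean is within $\Delta_n$ of $\theta$.
Let $\widehat\theta_k$ be the smallest point of $\Theta$ nearest to camp $k$'s
sample mean. Then $|\widehat\theta_k-\theta|\le2\Delta_n$.

Because the anchor may vanish, we first rule out nearly empty submissions.

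\begin{lemma}[Thin submissions are rare]
\label{lem:thin}
Under Assumptions~\ref{ass:slopes} and~\ref{ass:sampling} with $\tau=0$, there
is $\Wl>0$ such that $\Prob(\min_kZ_k\le\Wl)$ decays exponentially in $n$,
uniformly over information structures, rationalizable families and anchors.
\end{lemma}

\begin{proof}
Choose $\kappa>0$ with $\Theta\cup\{a_0\}\subseteq[2\kappa,1-2\kappa]$, and put
$\gamma=\kappa/6$. By compactness, there is $\Wl>0$ such that
$r[1-F_{1,\theta}(1-\gamma)]$ and $(1-r)F_{2,\theta}(\gamma)$ are at least
$3\Wl$ for every $\theta$. Let $\mathcal G=\{\Delta_n\le\min(\kappa,\Wl)\}$. On
$\mathcal G$, both sample means lie in $[\kappa,1-\kappa]$, and camp 1 has
weight at least $2\Wl$ on items in $[1-\gamma,1]$.

Exchanging a released item for a more favorable withheld one is strictly
profitable against every opposing submission. Hence each $S_2\in\A_2$ is a
bottom tail of its pool, and its mean, if it is nonempty, is at most the sample
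mean. On $\mathcal G$ this gives $W(S)[1-a(S)]\ge\kappa[\eta_n+W_2(S_2)]$. If
also $W_2(S_2)\ge W_1(S_1)/2$, then $a(S)\le1-2\gamma$.

Consider a signal $s_1$ with $Z_1\le\Wl$, and a submission in $\A_1$ of weight
$Z_1$. Let the sender add all its remaining items in $[1-\gamma,1]$. On
$\mathcal G\cap\{Z_2\ge Z_1/2\}$ this adds weight at least $\Wl$ and raises the
action by at least $\gamma\Wl/2$. Elsewhere it lowers utility by at most
$\Lambda$. The deviation is unprofitable under some admissible conjecture, so
the complement of that event has posterior probability at least $1/L$, where
$L=1+2\Lambda/(\gamma\Wl)$. Integrating over $\{Z_1\le z\}$ gives
\[
 \Prob(Z_1\le z)\le L\,[\Prob(\mathcal G^c)+\Prob(Z_2<z/2)],
 \qquad0\le z\le\Wl.
\]
The same holds with the camps exchanged. At $z=0$ it gives
$\Prob(Z_k=0)\le L\Prob(\mathcal G^c)$. A positive $Z_k$ is at least
$\min(r,1-r)/n$. Starting at $z=\Wl$ and halving $j=O(\log n)$ times therefore
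yields $\Prob(Z_k\le\Wl)\le(j+1)L^{j+1}\Prob(\mathcal G^c)$. The prefactor is
polynomial in $n$, and $\Prob(\mathcal G^c)$ decays exponentially.
\end{proof}

For $\tau=0$ use this $\Wl$. For $\tau>0$ use $\Wl=\tau\min(r,1-r)$, which
makes $E$ empty. In both cases the last term in Theorem~\ref{thm:stable} is
negligible. It suffices to treat large $q$.

\paragraph{Part (i).}
For fixed $S$, the action is a convex combination of $a_0$ and the
observations, with coefficients that do not depend on their values.
By~\eqref{eq:identity}, $c_n=\max_{S_1}\min_{S_2}a(S)$. Hence $c_n$ is
$1$-Lipschitz in the observations for the maximum norm, and it is symmetric
within each camp.

Let $Q_{j,\theta}$ be the inverse of $F_{j,\theta}$. It is jointly uniformly
continuous, since $(\theta,x)\mapsto(\theta,F_{j,\theta}(x))$ is a continuous
bijection of a compact set. Let $t_k$ be the complete-information action at the
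artificial pools $\{Q_{j,\widehat\theta_k}(i/n_j):1\le i\le n_j\}$, $j=1,2$.
The $i$th order statistic of camp $j$ equals $Q_{j,\theta}(p)$ for some $p$
within $\Delta_n$ of $i/n_j$. Thus $t_k-c_n\to0$ in probability, and by
boundedness in every $L^q$. Apply~\eqref{eq:R} and Theorem~\ref{thm:stable}.

\paragraph{Part (ii).}
Let $c_n^\circ(\theta)$ be the zero of
\[
 \bar H_n(y;\theta)=\eta_n(a_0-y)+r\int_y^1[1-F_{1,\theta}(x)]\,dx
 -(1-r)\int_0^yF_{2,\theta}(x)\,dx.
\]
On $[0,1]$ its slope is at most $-D_0$, where
\[
 D_0=\min_{\theta\in\Theta}\min\{r[1-F_{1,\theta}(1/2)],\ (1-r)F_{2,\theta}(1/2)\}>0.
\]
The realized balance function $H_n$ is the same expression with $\widehat F_k$
in place of $F_{k,\theta}$, so it is within $\Delta_n$ of
$\bar H_n(\cdot;\theta)$. Replacing $\theta$ by $\widehat\theta_k$ changes
$\bar H_n$ by at most $2M\Delta_n$. The forecast
$t_k=c_n^\circ(\widehat\theta_k)$ therefore satisfies
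$|t_k-c_n|\le(1+2M)\Delta_n/D_0$.

Let $\mu_k(J)$ be the weight of camp $k$'s items with values in an interval
$J$. Then $\mu_k(J)\le M|J|+2\Delta_n$, and~\eqref{eq:R} gives
\begin{equation}
 R_k\le h_k(2Mh_k+2\Delta_n)=O_*(1/n).
 \label{eq:Rrate}
\end{equation}
Theorem~\ref{thm:stable} completes the proof of (ii).

\paragraph{Part (iii), Step 1: sharper forecasts.}
Define
\[
 \xi_k=\frac{b_kr_k}{Dn_k}\sum_{i\in I_k}
 \Bigl([b_k(X_i-c^*)]^+-\E[b_k(Y_k-c^*)]^+\Bigr).
\]
These variables are independent, centered and $O_*(n^{-1/2})$, and
$\sqrt n\,\xi_k\Rightarrow\sigma_kN_k$. As in (ii),
$|c_n-c^*|\le(\Delta_n+\eta_n)/D_0$. We have
$H_n(c^*)=D(\xi_1+\xi_2)+O(1/n)$, and the slope of $H_n$ between $c^*$ and
$c_n$ is uniformly $-D+O_*(n^{-1/2})$. Thus
$c_n=c^*+\xi_1+\xi_2+O_*(1/n)$.

Now let $t_k$ be the projection of $c^*+\xi_k$ on $[0,1]$. The projection binds
with exponentially small probability, so
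\begin{equation}
 t_1-c_n=-\xi_2+O_*(1/n),\qquad t_2-c_n=-\xi_1+O_*(1/n).
 \label{eq:forecast}
\end{equation}
Let $S_k$ be the equilibrium submission, and put
\[
 \widehat S_k=\{i\in I_k:b_k(X_i-t_k)>0\},\qquad
 d_k=\delta_k(S_k,t_k),\qquad\nu_k=W_k(\widehat S_k)-W_k(S_k).
\]
Bound~\eqref{eq:Rrate} holds for these forecasts too, so
Theorem~\ref{thm:stable} gives $d_k=O_*(1/n)$ and $a_n-c_n=O_*(1/n)$. Since
$d_k=\sum_{i\in S_k\triangle\widehat S_k}v_i|X_i-t_k|$, for every $z>0$,
\begin{equation}
 |\nu_k|\le d_k/z+\mu_k([t_k-z,t_k+z]).
 \label{eq:nu}
\end{equation}
Taking $z=n^{-1/2}$ gives $\nu_k=O_*(n^{-1/2})$. Also
$W(\widehat S_1,\widehat S_2)=D+O_*(n^{-1/2})$. The same expansion therefore
holds for $W(S)$, $W(\widehat S_1,S_2)$ and $W(S_1,\widehat S_2)$.

\paragraph{Step 2: equilibrium deficits at the forecasts are negligible.}
Let $\Gamma=a(\widehat S_1,S_2)-a_n$. Centering the numerator at $a_n$ gives
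\[
 W(\widehat S_1,S_2)\,\Gamma=d_1+(t_1-a_n)\nu_1.
\]
The right side is $O_*(1/n)$, and so is $\Gamma$, by Lemma~\ref{lem:thin} and
$|\Gamma|\le1$. With~\eqref{eq:forecast}, this yields
\[
 D\Gamma=d_1-\xi_2\nu_1+O_*(n^{-3/2}).
\]
The variable $\nu_1$ depends only on sender 1's pool and randomization, so
$\E[\xi_2\nu_1]=0$. Both actions converge in probability to $c^*$. By the mean
value theorem, continuity of $u_1'$ and the Cauchy--Schwarz inequality, the
expected utility gain from always submitting $\widehat S_1$ is
$u_1'(c^*)\E d_1/D+o(1/n)$. It is nonpositive in equilibrium. Hence
$\E d_1=o(1/n)$, and symmetrically $\E d_2=o(1/n)$.

\paragraph{Step 3: the limit law.}
For each fixed $T$, uniformly over intervals
$J\subseteq[c^*-Tn^{-1/2},c^*+Tn^{-1/2}]$,
\begin{equation}
 \mu_k(J)=r_kf_k(c^*)|J|+o_p(n^{-1/2}).
 \label{eq:local}
\end{equation}
For one interval this follows from continuity of $f_k$ and
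$\operatorname{Var}\mu_k(J)=O(n^{-3/2})$. A finite grid of endpoints and
monotonicity in $J$ make it uniform. Use~\eqref{eq:local} in~\eqref{eq:nu} with
$z=\zeta n^{-1/2}$ and $\zeta>0$ arbitrarily small. By Step~2,
$\nu_k=o_p(n^{-1/2})$. Consequently
\[
 \delta_k(S_k,c_n)-\delta_k(\widehat S_k,c_n)
 =d_k+b_k(t_k-c_n)\nu_k=o_p(1/n).
\]
The deficit $\delta_k(\widehat S_k,c_n)$ is the integral of $|x-c_n|$ against
$\mu_k$ over the interval between $t_k$ and $c_n$. Integrating
\eqref{eq:local} over the level sets of $|x-c_n|$ gives
\[
 \delta_k(\widehat S_k,c_n)=\tfrac12r_kf_k(c^*)(t_k-c_n)^2+o_p(1/n).
\]
By~\eqref{eq:identity}, $a_n-c_n=[\delta_2(S_2,c_n)-\delta_1(S_1,c_n)]/W(S)$.
Substituting~\eqref{eq:forecast} and $W(S)\to D$ in probability gives the
stated limit. \qed

\subsection{Proof of Theorem~\ref{thm:design}}

The following lemma adapts the convergence argument of
\citet[Lemma~2]{caosun}.

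\begin{lemma}[Population limit]
\label{lem:limit}
Consider laws on $[0,1]$ whose supports contain $0$ and $1$. For each such $F$,
the equation $\Phi_1^F=\Phi_2^F$ has a unique solution $c(F)$ in $[0,1]$, and
$c(F)$ is continuous under weak convergence. If both camp sizes diverge and
$\eta_n\to0$, the action of Theorem~\ref{thm:exposure} converges in probability
to $c(F)$.
\end{lemma}

\begin{proof}
The function $\Phi_1^F$ is convex, positive on $[0,1)$ and zero at $1$. It is
therefore strictly decreasing on $[0,1]$. Likewise $\Phi_2^F$ increases
strictly from zero, so there is one crossing.

If laws on $[0,1]$ converge weakly to $F$, their tail means converge at each
$p>0$, and the endpoints of their supports converge to $0$ and $1$. Tail means
are monotone in $p$ and their limits are continuous, so the convergence is
uniform. The maxima then converge uniformly in $y$, and the crossings converge.
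The same argument applies to the two empirical laws, since the feasible
positive fractions become dense in $[0,1]$. An empty submission does not alter
the limit, because $a_0$ is less favorable than the relevant endpoint.
\end{proof}

\emph{Part (i): necessity.}
Let $B_z$ put mass $z$ at $1$ and mass $1-z$ at $0$. For this law,
\[
 m_+(p)-z=\min\{1,z/p\}-z=(1-z)\min\Bigl\{1,\frac{z(1-p)}{p(1-z)}\Bigr\}.
\]
Hence $\Phi_1^{B_z}(z)=(1-z)\bar w_1(z)$, and by reflection
$\Phi_2^{B_z}(z)=z\bar w_2(1-z)$. The law $B_z$ is a weak limit of laws in
$\mathcal F$. Implementation and Lemma~\ref{lem:limit} give $c(B_z)=z$, which
is~\eqref{eq:mirror}.

\emph{Part (i): sufficiency.}
Let $F$ have mean $\theta$ and quantile function $Q$. The function
$\varphi(p)=\int_{1-p}^1[Q(x)-\theta]\,dx$ is concave and vanishes at $0$ and
$1$. It satisfies
\[
 m_+(p)-\theta=\frac{\varphi(p)}p,\qquad
 \theta-m_-(1-p)=\frac{\varphi(p)}{1-p}.
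\]
Concavity gives $\varphi(p)\ge\varphi(z)\min\{p/z,(1-p)/(1-z)\}$. Multiply by
$w_1(p)/p$ and take the supremum over $p$ to obtain
$\Phi_1^F(\theta)\ge\bar w_1(z)\varphi(z)/z$. Since also $\bar w_1\ge w_1$, the
first equality below follows, and reflection gives the second:
\[
 \Phi_1^F(\theta)=\sup_{0<z<1}\frac{\bar w_1(z)}z\varphi(z),\qquad
 \Phi_2^F(\theta)=\sup_{0<z<1}\frac{\bar w_2(1-z)}{1-z}\varphi(z).
\]
Under~\eqref{eq:mirror} these are equal, so $c(F)=\theta$.

\emph{Part (ii).}
The stated schedule $w$ is nondecreasing and $(1-p)w(p)/p$ is nonincreasing, so
$\bar w=w$. It satisfies~\eqref{eq:mirror}. For any implementing pair bounded
by $1/2$, condition~\eqref{eq:mirror} gives
$w_k(z)\le\bar w_k(z)\le z/[2(1-z)]$. Together with $w_k\le1/2$ and continuity,
this gives $w_k\le w$.

\emph{Part (iii).}
Let $r=1/2$ and $c=c(F)$, and let $p$ attain $\Phi_1^F(c)$. The fraction $1-p$
is available to camp 2, so
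\[
 w_\tau(p)[m_+(p)-c]\ge w_\tau(1-p)[c-m_-(1-p)].
\]
Using $pm_+(p)+(1-p)m_-(1-p)=\theta$, $m_+\le1$ and $m_-\le\theta$, we get
\[
 (1+\tau)c\le(1-\tau)\theta+\tau[m_+(p)+m_-(1-p)]\le\theta+\tau.
\]
Thus $c-\theta\le\tau/(1+\tau)$, and reflection bounds $\theta-c$ in the same
way.

For the lower bound, take any $r$. Since $w_\tau(p)$ is nondecreasing and
$w_\tau(p)/p$ is nonincreasing, under $B_z$ it is optimal for each camp to
release exactly its favorable atom. Hence
\[
 c(B_z)=\frac{rw_\tau(z)}{rw_\tau(z)+(1-r)w_\tau(1-z)}.
\]
If $r\ge1/2$, then as $z\to0$ the bias $c(B_z)-z$ tends to
$r\tau/(r\tau+1-r)\ge\tau/(1+\tau)$. If $r\le1/2$, let $z\to1$ instead. By
Lemma~\ref{lem:limit}, laws in $\mathcal F$ approach these biases. \qed

\end{document}
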